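\documentclass[reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\KR}{\mathsf{KR}^{\nu}}
\newcommand{\SR}{\mathsf{SR}^{\nu}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Schnorr Randomness and Convergence to the Truth]
{Schnorr Randomness, Finite Maxima, and a Short Proof of Convergence to the Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huttegger, Walsh, and Zaffora Blando proved that, for conditional expectations
given by effective disintegrations on a computable Polish space, the Schnorr
random points are exactly the Kurtz random points at which L\'evy's Upward
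Theorem holds for every $L_p$ Schnorr test. We give a short, self-contained
proof of this theorem under its original hypotheses. The proof writes down one
integral test, whose terms are truncated maxima of finitely many conditional
expectations of step functions. It treats all $p\geq 1$ together and needs no
effective theory of function spaces or of almost sure convergence. It also
gives a computable rate of convergence at every Schnorr random point, which
answers a question of those authors. Finally, we observe that their maximal
Doob randomness is Schnorr randomness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

An almost sure convergence theorem leaves open which points are the exceptional
ones. When the data of the theorem are computable, algorithmic randomness can
often name them. L\'evy's Upward Theorem is a case of special interest. It
asserts that $\E_{\nu}[f\mid\F_n]\rightarrow f$ almost surely, whenever $f$ is
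integrable and the $\sigma$-algebras $\F_n$ increase and together generate the
ambient $\sigma$-algebra.\footnote{\cite[\S14.2]{Williams}.} If $\nu$ is a prior
and $\F_n$ is the evidence available at time $n$, then the exceptional points
are the worlds in which a Bayesian's estimates of $f$ fail to approach the truth.

Huttegger, Walsh, and Zaffora Blando identified these points in great
generality. Their first main theorem characterises Schnorr randomness by
convergence to the truth, for any computable probability measure on any
computable Polish space.\footnote{\cite[Theorem 1.5]{HWZ}. All numbered
references to this paper are to the arXiv version of March 2024.} Its proof
draws on a theory developed over \S\S2--8 of their paper. Here we derive it from
the definitions. Apart from basic properties of integrals and of
semi-computable functions, everything that we use is proved below.

\subsection{Effective probability and randomness}\label{subsec:core}

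We adopt the setting of \cite[\S1.1]{HWZ}. Throughout, $X$ is a
\emph{computable Polish space}: a complete metric space $(X,d)$ with a dense
sequence of points whose mutual distances are uniformly computable. A set is
\emph{c.e.\ open} if it is the union of a computably enumerated family of balls
with centres from this sequence and rational radii, and it is \emph{effectively
closed} if its complement is c.e.\ open. Throughout, $\nu$ is a
\emph{computable} Borel probability measure on $X$: from an index for a c.e.\
open $U$ one can enumerate the rationals below $\nu(U)$. In other words,
$\nu(U)$ is uniformly \emph{left-c.e.} We write $I_A$ for the indicator of $A$.

\begin{defn}\label{defn:core} (Tests, random points, and filtrations).
\begin{enumerate}[leftmargin=*]
\item Call $f:X\rightarrow(-\infty,\infty]$ \emph{lower semi-computable}, or
\emph{lsc}, when the sets $\{f>q\}$ are c.e.\ open, uniformly in rational $q$.

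\item For computable $p\geq1$, an \emph{$L_p(\nu)$ Schnorr test} is an lsc
function $f\geq 0$ whose norm $\|f\|_p$ is finite and computable.

\item The set $\SR$ of \emph{Schnorr random} points consists of the points at
which every $L_1(\nu)$ Schnorr test is finite.\footnote{This is the definition
used in \cite{HWZ}. Its equivalence with the definition by sequences of open
sets is due to Miyabe \cite[Theorem 3.5]{Miyabe}, and is not needed here.} The
set $\KR$ of \emph{Kurtz random} points is the intersection of the c.e.\ opens
of measure one.

\item A \emph{$\nu$-computable basis} is a computable sequence of c.e.\ opens
$B_i$, together with a computable sequence of effectively closed sets
$C_i\supseteq B_i$ with $\nu(C_i)=\nu(B_i)$, such that each c.e.\ open is
effectively a union of $B_i$'s and the finite unions of $B_i$'s have uniformly
computable measure.

\item An \emph{effective filtration} is an increasing sequence of
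$\sigma$-algebras $\F_n=\sigma(A_{n,m}:m\geq0)$, whose \emph{generators}
$A_{n,m}$ form a computable array of Boolean combinations of members of a
$\nu$-computable basis. It is \emph{almost-full} if from an index for a c.e.\
open $U$ one can enumerate generators whose union agrees with $U$ on $\KR$.
\end{enumerate}
\end{defn}

There are only countably many c.e.\ opens, so $\nu(\KR)=1$. We freely use that
the lsc functions are effectively closed under finite sums, maxima, minima, and
positive rational multiples, and that the sum of a uniformly lsc sequence of
non-negative functions is lsc.

\subsection{Effective disintegrations}\label{subsec:dis}

To speak of convergence at an individual point, one must fix versions of the
conditional expectations. These are supplied by the following
notion.\footnote{\cite[Definition 1.3]{HWZ}.} Let $[x]_n$ be the set of points
which belong to the same members of $\F_n$ as $x$ does.

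\begin{defn}\label{defn:dis} (Kurtz disintegrations).
An effective filtration $\F_n$ is \emph{equipped uniformly with Kurtz
disintegrations} if it comes with Borel maps $x\mapsto\rho^{(n)}_x$, from $X$ to
the finite non-negative Borel measures on $X$, such that:
\begin{enumerate}[leftmargin=*, label=(D\arabic*), ref=D\arabic*]
\item\label{D1} For each $\nu$-integrable Borel function $f$, a version of
$\E_{\nu}[f\mid\F_n]$ is given by
\[
\E_nf(x):=\int f\,d\rho^{(n)}_x .
\]
\item\label{D2} If $x$ is in $\KR$, then $\rho^{(n)}_x$ is a probability measure
concentrated on $[x]_n\cap\KR$.
\item\label{D3} The function $x\mapsto\rho^{(n)}_x(U)$ is lsc, uniformly in $n$
and in the c.e.\ open $U$.
\end{enumerate}
\end{defn}

\subsection{Statement of main results}\label{subsec:statement}

The theorem to be proved is \cite[Theorem 1.5]{HWZ}. As there, limits are
required to be finite.

\begin{thm}\label{thm:main} (Huttegger, Walsh, and Zaffora Blando).
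Let $\nu$ be a computable probability measure on a computable Polish space $X$,
let $\F_n$ be an almost-full effective filtration equipped uniformly with Kurtz
disintegrations, and let $p\geq1$ be computable. For each point $x$, these
conditions are equivalent:
\begin{enumerate}[leftmargin=*]
\item\label{main:1} $x\in\SR$.
\item\label{main:2} $x\in\KR$, and $\E_nf(x)\rightarrow f(x)$ for every
$L_p(\nu)$ Schnorr test $f$.
\item\label{main:3} $x\in\KR$, the sequence $\E_nf(x)$ converges for every
$L_p(\nu)$ Schnorr test $f$, and $\E_nI_U(x)\rightarrow I_U(x)$ for every c.e.\
open $U$ of computable measure.
\item\label{main:4} $x\in\KR$, and the sequence $\E_nf(x)$ converges for every
$L_p(\nu)$ Schnorr test $f$.
\end{enumerate}
\end{thm}

The hypotheses of Theorem~\ref{thm:main} remain in force for the rest of the
paper. We obtain the convergence in (\ref{main:2}) from an explicit estimate.

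\begin{thm}\label{thm:rates} (Computable rates at all Schnorr random points).
For each $L_p(\nu)$ Schnorr test $f$ there is a computable sequence of natural
numbers $N_k$ with the following property. If $x$ is in $\SR$, then $f(x)$ is
finite and there is $k_0$ such that
\begin{equation}\label{eqn:rate}
|\E_nf(x)-f(x)|<2^{-k}\qquad\text{whenever } k\geq k_0\text{ and } n\geq N_k .
\end{equation}
\end{thm}

Thus at each $x$ in $\SR$ there is a computable rate of convergence: send the
rational $\epsilon>0$ to $N_k$, for the least $k\geq k_0$ with
$2^{-k}\leq\epsilon$. The rate depends on $x$ only through the integer $k_0$,
which we do not claim can be found effectively. In \cite[Theorem 1.6]{HWZ} the
rate is computed with a name for $x$ as an oracle, and a computable rate is
obtained when $x$ has computably dominated degree. Theorem~\ref{thm:rates}
implies both statements, and answers \cite[Question 1.7]{HWZ} affirmatively.

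A further class of tests is introduced in \cite[Definition 1.10]{HWZ}. An lsc
function $f\geq0$ with $\|f\|_p<\infty$ is an \emph{$L_p(\nu)$ maximal Doob
test} if there is a uniformly computable sequence of $L_p(\nu)$ Schnorr tests
$a_s$ (that is, uniformly lsc and with uniformly computable norms) such that:
\begin{enumerate}[leftmargin=*, label=(\alph*), ref=\alph*]
\item\label{md:a} on $\KR$, the sequence $a_s$ increases to $f$, each $f-a_s$
agrees with a non-negative lsc function, and $a_t-a_s$ agrees with an $L_p(\nu)$
Schnorr test, uniformly in $t>s$;
\item\label{md:b} $\sum_s (s+1)^j\|f-a_s\|_p<\infty$ for every $j\geq0$.
\end{enumerate}
The set of points at which all such tests are finite is denoted
$\mathsf{MDR}^{\nu,p}$.

\begin{cor}\label{cor:doob} (Maximal Doob randomness is Schnorr randomness).
The $L_p(\nu)$ maximal Doob tests are exactly the $L_p(\nu)$ Schnorr tests, and
$\mathsf{MDR}^{\nu,p}=\SR$.
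\end{cor}

Hence the characterisation of $\mathsf{MDR}^{\nu,p}$ for $p>1$ in
\cite[Theorem 1.11]{HWZ} is the equivalence of (\ref{main:1}), (\ref{main:2}),
and (\ref{main:4}) above, and it holds for $p=1$ too. We do not treat the
results on density randomness in \cite[Theorems 1.8--1.9]{HWZ}, which concern
Martin-L\"of tests and have separate proofs.

\subsection{Relation to previous work}\label{subsec:previous}

It is classical to prove almost sure convergence by combining approximation with
a maximal inequality. For Schnorr randomness there is an added difficulty: the
size of the resulting test has to be computed, and not merely bounded. The three
closest earlier arguments meet it in different ways.

Pathak, Rojas, and Simpson treat Lebesgue differentiation on Euclidean cubes.
They apply a maximal inequality to the successive differences of a fast
approximation, and we follow them in this.\footnote{\cite{PRS}. Franklin,
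Rodriguez, and Rojas \cite[\S4]{FRR} use the same scheme for Poisson integrals.}
To compute the measures of the exceptional sets they use the decidability of the
theory of the real field, which is particular to their setting.

Rute proves an effective L\'evy theorem for $L_1$-computable functions within a
general theory of effective almost everywhere convergence. The equivalence of
(\ref{main:1}) and (\ref{main:2}) can be deduced from his results, once one has
shown that the disintegrations give computable operators on $L_1(\nu)$ and has
matched his pointwise representatives with Schnorr tests.\footnote{\cite{Rute}.
This deduction is described in \cite[\S1.4]{HWZ}, and uses \S7 and \S11 there.}

Huttegger, Walsh, and Zaffora Blando show that $f\mapsto\sup_n\E_nf$ is a
computable map into $L_p(\nu)$ if $p>1$, and into the space $L_0(\nu)$ of
measurable functions if $p=1$. They characterise $\SR$ by tests in $L_0(\nu)$,
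find level sets of computable measure by means of pushforward measures, and
prove that fast convergence of tests in these spaces implies pointwise
convergence on $\SR$. Their rates require a further Self-location
Lemma.\footnote{See \S\S2.3--2.4, Lemma 3.3, \S\S4--6, and Propositions 7.5 and
7.9 of \cite{HWZ}.}

None of that machinery is needed here. For a step function $h$, the maximal
function is, on $\KR$, a maximum of \emph{finitely many} functions, each
semi-computable from both sides. Its truncation at $1$ therefore has a
computable integral, and we use such truncations as the terms of the test. The
measure of a level set of a maximal function is only ever bounded, never
computed. Moreover, since we expand $f$ in a series of \emph{non-negative} step
functions, monotone convergence identifies $\E_nf(x)$ at each Kurtz random point,
and there are no competing versions to reconcile.

The preliminary lemmas are known in substance. Lemma~\ref{lem:test} rests on an
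observation about integrals found in Hoyrup and Rojas \cite[\S4.3]{HR}, and
Lemma~\ref{lem:kurtz} is standard. Lemma~\ref{lem:step}(\ref{step:3}) is Doob's
inequality. The rest of \S\ref{sec:step} adapts elementary steps from
\cite[Propositions 2.13, 2.16, 7.3, 7.10]{HWZ}, and the easy implication from
(\ref{main:4}) to (\ref{main:1}) is essentially the one in \cite[\S8]{HWZ}.
Estimates of the form (\ref{eqn:rate}) occur in Galatolo, Hoyrup, and Rojas
\cite{GHR} for sequences assumed to converge effectively almost surely, and in
Tadaki \cite{Tadaki} for the law of large numbers at Schnorr random sequences.

\subsection{Outline of paper}

In \S\ref{sec:tests} we give a way of building Schnorr tests, and in
\S\ref{sec:step} we collect what we need about step functions.
Theorems~\ref{thm:main}--\ref{thm:rates} are proved in \S\ref{sec:proof}.
Corollary~\ref{cor:doob}, on which nothing else depends, is proved in
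\S\ref{sec:doob}.

\section{Two lemmas on Schnorr tests}\label{sec:tests}

The first lemma is our only tool for computing integrals.

\begin{lem}\label{lem:test} (Complementary pairs).
Let $u_k,v_k:X\rightarrow[0,\infty]$, for $k\geq1$, be uniformly lsc functions
with $u_k+v_k=1$ almost surely. Then $\int u_k\,d\nu$ is uniformly computable.
If also $\int u_k\,d\nu\leq2^{1-k}$ for all $k$, then $\sum_ku_k$ is an
$L_1(\nu)$ Schnorr test.
\end{lem}

\begin{proof}
The integral of an lsc function $u\geq0$ is uniformly left-c.e., because
\[
\int u\,d\nu=\sup_m\;2^{-m}\sum_{i=1}^{m2^m}\nu(u>i2^{-m}).
\]
So $\int u_k\,d\nu$ and $\int v_k\,d\nu$ are left-c.e.\ reals with sum $1$, and
hence are computable, uniformly in $k$. The function $\sum_ku_k$ is lsc. Under
the added hypothesis its integral is within $2^{1-m}$ of
$\sum_{k\leq m}\int u_k\,d\nu$ for each $m$, and so is computable.
\end{proof}

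\begin{lem}\label{lem:kurtz}
$\SR\subseteq\KR$.
\end{lem}

\begin{proof}
Let $U=\bigcup_iB(z_i,r_i)$ be a c.e.\ open of measure one. Put
\[
v_s(x)=\min\Big(1,\;s\cdot\max_{i\leq s}\,\max\big(0,\,r_i-d(x,z_i)\big)\Big),
\qquad u_s=1-v_s .
\]
Both $u_s$ and $v_s$ are uniformly lsc, since the functions $\pm d(\cdot,z_i)$
are. As $v_s$ increases to $I_U$, the integrals $\int u_s\,d\nu$ tend to $0$. By
Lemma~\ref{lem:test} we can compute $s(k)$ with $\int u_{s(k)}\,d\nu<2^{1-k}$,
and then $\sum_ku_{s(k)}$ is an $L_1(\nu)$ Schnorr test. It is infinite outside
$U$, so $\SR\subseteq U$.
\end{proof}

\section{Elementary properties of step functions}\label{sec:step}

By a \emph{step function} we mean a finite sum $h=\sum_iq_iI_{D_i}$, where the
$q_i\geq0$ are rational and the $D_i$ are Boolean combinations of generators
which partition $X$. From such an expression one can read off an $N$ such that
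$h$ is $\F_N$-measurable. By passing to common refinements, step functions are
effectively closed under $\max(h,h')$ and $\max(0,h-h')$.

Say that $g:X\rightarrow\mathbb{R}$ is \emph{computable on $\KR$} if each of $g$
and $-g$ agrees on $\KR$ with an lsc function. By the closure properties of lsc
functions, this class contains the rational constants and is effectively closed
under rational linear combinations and finite maxima and minima.

\begin{lem}\label{lem:step}
Let $h$ be a step function.
\begin{enumerate}[leftmargin=*]
\item\label{step:1} The functions $h$ and $\E_nh$ are computable on $\KR$, and
$\|h\|_p$ is computable, uniformly in $h$ and $n$.
\item\label{step:2} If $h$ is $\F_n$-measurable, then $\E_nh=h$ on $\KR$.
\item\label{step:3} For all $N$ and all $\lambda>0$, one has
$\nu(\max_{n\leq N}\E_nh>\lambda)\leq\lambda^{-1}\int h\,d\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
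For (\ref{step:1}), let $D$ be a Boolean combination of basis elements. We can
compute c.e.\ opens $(U,V)$ which agree on $\KR$ with $(D,X\setminus D)$. Indeed,
for $D=B_i$ take $(B_i,X\setminus C_i)$: these sets are disjoint, and their union
is a c.e.\ open of measure one and so contains $\KR$. For a complement swap the
pair, and for a union take $(U\cup U',V\cap V')$. By (\ref{D2}), for $x$ in $\KR$
we have
\begin{align*}
I_D(x)&=I_U(x), & -I_D(x)&=I_V(x)-1,\\
\E_nI_D(x)&=\rho^{(n)}_x(U), & -\E_nI_D(x)&=\rho^{(n)}_x(V)-1 .
\end{align*}
All four right-hand sides are lsc, the last two by (\ref{D3}). Further, $\nu(D)$
is computable, by Lemma~\ref{lem:test} applied to $I_U$ and $I_V$. The claims for
$h=\sum_iq_iI_{D_i}$ follow from linearity and from
$\|h\|_p^p=\sum_iq_i^p\,\nu(D_i)$.

For (\ref{step:2}), the function $h$ is constant on $[x]_n$, so (\ref{D2})
applies.

For (\ref{step:3}), let $G_n$ be the event that $n$ is the first index with
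$\E_nh>\lambda$. By (\ref{D1}), $G_n$ is in $\F_n$ and
$\lambda\,\nu(G_n)\leq\int_{G_n}\E_nh\,d\nu=\int_{G_n}h\,d\nu$. The $G_n$ are
disjoint, so it remains to sum over $n\leq N$.
\end{proof}

\begin{lem}\label{lem:approx} (Approximation from below).
For each $L_p(\nu)$ Schnorr test $f$ there is a computable sequence of step
functions $f_0\leq f_1\leq\cdots$ such that $f=\sup_kf_k$ on $\KR$ and
$\|f-f_k\|_p\leq8^{-(k+1)}$.
\end{lem}

\begin{proof}
By almost-fullness, enumerate pairs $(q,A)$ of a positive rational and a
generator so that, for each $q$, the union of the $A$ paired with $q$ agrees on
$\KR$ with $\{f>q\}$. Let $g_s$ be the maximum of $0$ and of the functions $qI_A$
for the pairs enumerated by stage $s$. These step functions are non-decreasing in
$s$, with supremum $f$ on $\KR$. Since $(a-b)^p\leq a^p-b^p$ for $0\leq b\leq a$,
\[
\|f-g_s\|_p^p\leq\|f\|_p^p-\|g_s\|_p^p .
\]
The right-hand side is uniformly computable by
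Lemma~\ref{lem:step}(\ref{step:1}), and it tends to $0$ by monotone convergence.
Search for $s(0)<s(1)<\cdots$ such that it is below $8^{-(k+1)p}$ at $s=s(k)$,
and let $f_k=g_{s(k)}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:rates}}\label{sec:proof}

We start with Theorem~\ref{thm:rates}:

\begin{proof}
Take $f_k$ from Lemma~\ref{lem:approx}, and compute $N_0\leq N_1\leq\cdots$ such
that $f_k$ is $\F_{N_k}$-measurable. For $k\geq1$ define
\begin{equation}\label{eqn:test}
h_k=f_k-f_{k-1},\qquad M_k=\max_{n\leq N_k}\E_nh_k,\qquad t_k=\min(1,\,2^kM_k).
\end{equation}
Each $h_k$ is a step function with $\int h_k\,d\nu\leq\|f-f_{k-1}\|_p\leq8^{-k}$.
By Lemma~\ref{lem:step}(\ref{step:2}), on $\KR$ we have $\E_nh_k=h_k$ for all
$n\geq N_k$. So the finite maximum $M_k$ controls every $n$:
\begin{equation}\label{eqn:dominate}
h_k\leq M_k\quad\text{and}\quad\E_nh_k\leq M_k\qquad\text{on $\KR$, for all $n$.}
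\end{equation}

We claim that $\sum_kt_k$ agrees on $\KR$ with an $L_1(\nu)$ Schnorr test. By
Lemma~\ref{lem:step}(\ref{step:1}), the $t_k$ are uniformly computable on $\KR$.
Thus $t_k$ and $1-t_k$ agree on $\KR$ with uniformly lsc functions $u_k$ and
$v_k$, which we make non-negative by taking maxima with $0$. Since
$t_k\leq2^{-k}$ wherever $M_k\leq4^{-k}$, Lemma~\ref{lem:step}(\ref{step:3})
gives
\[
\int u_k\,d\nu=\int t_k\,d\nu\leq2^{-k}+\nu(M_k>4^{-k})
\leq2^{-k}+4^k\cdot8^{-k}=2^{1-k}.
\]
The claim now follows from Lemma~\ref{lem:test}.

Let $x$ be in $\SR$. Then $x$ is in $\KR$ by Lemma~\ref{lem:kurtz}, so
$\sum_jt_j(x)<\infty$. Hence there is $k_0$ such that for all $j>k_0$ we have
$t_j(x)<1$, that is, $M_j(x)<2^{-j}$. Fix $k\geq k_0$ and $n\geq N_k$. The
identity $f=f_k+\sum_{j>k}h_j$ holds on $\KR$, and so it holds both at $x$ and,
by (\ref{D2}), $\rho^{(n)}_x$-almost surely. Evaluate it at $x$, and integrate it
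against $\rho^{(n)}_x$. By monotone convergence and
Lemma~\ref{lem:step}(\ref{step:2}), the results are
\[
f(x)=f_k(x)+\sum_{j>k}h_j(x),\qquad
\E_nf(x)=f_k(x)+\sum_{j>k}\E_nh_j(x).
\]
Both series are non-negative, and by (\ref{eqn:dominate}) both are at most
$\sum_{j>k}M_j(x)<2^{-k}$. So $f(x)$ and $\E_nf(x)$ are finite and differ by less
than $2^{-k}$.
\end{proof}

Theorem~\ref{thm:main} now follows:

\begin{proof}
Lemma~\ref{lem:kurtz} and Theorem~\ref{thm:rates} show that (\ref{main:1})
implies (\ref{main:2}). If $U$ is a c.e.\ open of computable measure, then $I_U$
is an $L_p(\nu)$ Schnorr test, so (\ref{main:2}) implies (\ref{main:3}).
Condition (\ref{main:4}) is part of (\ref{main:3}).

Assume (\ref{main:4}), and let $g$ be an $L_1(\nu)$ Schnorr test. Then
$f=g^{1/p}$ is lsc with $\|f\|_p=\|g\|_1^{1/p}$, so it is an $L_p(\nu)$ Schnorr
test. Take $f_k$ from Lemma~\ref{lem:approx}. Since $x$ is in $\KR$ and
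$f_k\leq f$ on $\KR$, Lemma~\ref{lem:step}(\ref{step:2}) and (\ref{D2}) give
$f_k(x)=\E_nf_k(x)\leq\E_nf(x)$ for each $k$ and all large $n$. Therefore
\[
f(x)=\sup_kf_k(x)\leq\lim_n\E_nf(x)<\infty .
\]
So $g(x)<\infty$, which proves (\ref{main:1}).
\end{proof}

\section{Proof of Corollary~\ref{cor:doob}}\label{sec:doob}

\begin{proof}
Let $f$ be an $L_p(\nu)$ maximal Doob test with witness $a_s$. By (\ref{md:b})
with $j=1$, there is an integer $C$ such that $\|f-a_s\|_p\leq C/(s+1)$ for all
$s$. The uniformly computable reals $\|a_s\|_p$ are then within $C/(s+1)$ of
$\|f\|_p$. So $\|f\|_p$ is computable, and $f$ is an $L_p(\nu)$ Schnorr test.

Conversely, let $f$ be an $L_p(\nu)$ Schnorr test, and take $f_s$ from
Lemma~\ref{lem:approx}. By Lemma~\ref{lem:step}(\ref{step:1}), there are
uniformly lsc functions $a_s\geq0$ and $b_s$ which agree on $\KR$ with $f_s$ and
$-f_s$, and the norms $\|a_s\|_p$ are uniformly computable. On $\KR$, the lsc
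function $\max(0,f+b_s)$ agrees with $f-a_s$. For $t>s$, the lsc function
$\max(0,a_t+b_s)$ agrees on $\KR$ with $a_t-a_s$, and its norm is that of the
step function $f_t-f_s$, which is uniformly computable. This gives (\ref{md:a}),
and (\ref{md:b}) holds because $\|f-a_s\|_p\leq8^{-(s+1)}$.

Finally, $f\mapsto f^p$ is a bijection from the $L_p(\nu)$ Schnorr tests to the
$L_1(\nu)$ Schnorr tests which preserves the set where a test is finite. Hence
$\mathsf{MDR}^{\nu,p}=\SR$.
\end{proof}

\section{Conclusion}

Convergence to the truth for a Schnorr test $f$ is governed by the single series
$\sum_kt_k$ defined in (\ref{eqn:test}). At any Kurtz random point where this
series is finite, the conditional expectations of $f$ converge to the value of
$f$, and they eventually keep to a schedule $N_k$ which is computed from $f$
without reference to the point. In Bayesian terms, the agent can say in advance
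how much evidence should yield $k$ bits of accuracy, and in each Schnorr random
world she is right for all but finitely many $k$.

\end{document}
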